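\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathscr B}
\newcommand{\cH}{\mathscr H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
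\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sh}{\mathsf h}
\newcommand{\sR}{\mathsf R}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\one}{\mathbf 1}

\begin{document}
\baselineskip15pt
\title{Simple standard modules of quantized walled Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each simple module of the Hecke algebra $\cH_{r-f}\otimes\cH_{t-f}$ gives a standard module of the quantized walled Brauer algebra $\cB_{r,t}(\rho,q)$. We decide when this module is simple, over any field and for all parameters. The criterion is read off from the crystal graph and depends only on the quantum characteristic and the residue determined by $\rho$. It extends the nondegeneracy criterion of Si and Song to Gram matrices whose Hecke algebra part is degenerate. As an application, we determine all simple cell modules in terms of simple Specht modules. The walled Brauer algebras are included as the case $q=\rho=1$.
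\end{abstract}
\maketitle

\section{Introduction}

The algebras $\cB_{r,t}(\rho,q)$ go back to the work of Kosuda and Murakami \cite{KM} on mixed tensor space, and their two-parameter form is due to Leduc \cite{Le}. They are cellular in the sense of \cite{GL}, by Enyang \cite{En}. Rui and Song classified their simple modules and decided their semisimplicity over any field \cite{RS1}, and found their decomposition numbers over $\mathbb C$ \cite{RS2}. Brundan \cite{Br2} studied all of them at once through the oriented skein category. Si and Song \cite{SS} computed the determinant of the Gram matrix $G_{f,\lambda}$ of each cell module $C(f,\lambda)$ by a recursion, and used it to decide when $G_{f,\lambda}$ is nondegenerate.

The matrix $G_{f,\lambda}$ has as a factor a sum of copies of the Gram matrix $G_{0,\lambda}$ of the Specht module $S^\lambda$. Therefore
\begin{equation}\label{ineq}
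\rank G_{f,\lambda}\le\binom rf\binom tf f!\,\rank G_{0,\lambda}.
\end{equation}
The criterion of \cite{SS} says when equality holds, provided that $G_{0,\lambda}$ is nondegenerate. Let $e$ be the quantum characteristic of $q^2$. When $e$ is finite, this proviso is a strong restriction on $\lambda$. The criterion also does not detect all simple cell modules, since a simple cell module may carry the zero form.

In this paper we remove the proviso. For every $e$-restricted bipartition $\lambda$, Theorem~\ref{main} decides whether equality holds in \eqref{ineq}. Apart from one case with $\delta=0$, which we treat separately, equality means that the standard module $\Delta_f(D^\lambda)$ attached to the simple Hecke algebra module $D^\lambda$ is simple. Suppose that $\rho^2=q^{2n}\,$ and $q^2\ne1$. Then the condition is that $f<e$ and that, for each set of $f$ consecutive residues, a pair of complementary elements of $\mathfrak S_{f+1}$ can be realized by crystal reflections of $\lambda^{(1)}$ and $\lambda^{(2)}$. Thus the answer depends only on $e$, $n$, $f$ and $\lambda$, although $\dim D^\lambda$ depends on the characteristic and is not known in general. The bound $f<e$ is best possible. Theorem~\ref{cells} then describes all simple cell modules.

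The main obstacle is that $D^\lambda$ is an alternating sum of Specht modules whose coefficients are unknown. We get around it in two steps. First, we prove a sum formula for the standard module of an arbitrary Hecke algebra module. It is expressed through root vectors of the affine Lie algebra acting on the Grothendieck group. Secondly, we show that the crystal graph controls the simultaneous vanishing of these root vectors on two simple modules.

The sum formula is modelled on those of Jantzen \cite{Ja} and James--Mathas \cite{JM1}. The use of branching to compute Gram determinants comes from \cite{RSi,SS}. The standard modules and their branching rules are those of \cite{Br2}; see also \cite{CDDM,RS1}. The second step uses the familiar relation between crystal reflections and root vectors, for which see \cite{Sa,BKT,TW}. We do not compute $\rank G_{f,\lambda}$ when \eqref{ineq} is strict. Also, when $q^2=-1\neq1$, Theorem~\ref{cells} only reduces the simplicity of cell modules to that of Specht modules, a question which we do not treat.

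The paper is arranged as follows. Section~2 recalls the standard modules. In section~3 we study operators which add rim hooks. Section~4 contains the sum formula and a closed form of the Gram determinants. The criteria for simplicity are proved in section~5. Two elementary lemmas are proved in the last section.

\section{Standard modules of the quantized walled Brauer algebras}

Let $R=\Z[q^{\pm1},\rho^{\pm1},\delta]/(\rho-\rho^{-1}-(q-q^{-1})\delta)$. This is a domain, and $R'=R[(q-q^{-1})^{-1}]$ is the ground ring of \cite{SS}. For $m\in\Z$ put
\[
[m]=\frac{q^m-q^{-m}}{q-q^{-1}},\qquad
[\delta-m]=\frac{\rho q^{-m}-\rho^{-1}q^{m}}{q-q^{-1}}=q^{-m}\delta-\rho^{-1}[m].
\]
Both lie in $R$. Let $\kappa$ be a field which is an $R$-algebra. Let $e$ be the least positive integer with $[e]=0$ in $\kappa$, or $\infty$ if there is none. Write $I=\Z/e\Z$, with $I=\Z$ if $e=\infty$. We call the parameters \emph{integral} if $[\delta-n]=0$ in $\kappa$ for some $n\in\Z$. In that case we fix $n$, and then $[\delta-m]=0$ if and only if $m\equiv n \pmod e$.

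Let $\cC$ be the oriented skein category over $R$. Its objects are words in $\uparrow$ and $\downarrow$. Its morphisms are linear combinations of framed oriented tangles, subject to the relation $L_+-L_-=(q-q^{-1})L_0$, with a positive curl equal to $\rho$ and a circle equal to $\delta$. A tangle is \emph{reduced} if it has no closed components, no strand crosses itself, and two strands cross at most once. By Turaev's theorem \cite{Tu}, \cite[\S1.3]{Br2}, any choice of one reduced tangle for each matching of the endpoints is a basis of the morphism space over $R'$. The same holds over $R$, because the skein reduction to these tangles needs no division; see also \cite{DDS}.

Write $(r,t)$ for $\uparrow^r\downarrow^t$. Every object is isomorphic to one of these, and
\[
\cB_{r,t}=\cB_{r,t}(\rho,q)=\End_\cC(r,t).
\]
This algebra is generated by the positive crossings $g_1,\dots,g_{r-1}$ and $g_1^*,\dots,g_{t-1}^*$, together with the element $E$ given by a cap followed by a cup at the wall. The crossings generate the Hecke algebra $\cH_{r,t}=\cH_r\otimes\cH_t$, which is also the quotient of $\cB_{r,t}$ by $E$. Turning tangles upside down and reversing their orientation gives an anti-involution $\sigma$ of $\cC$ which fixes these generators. For $q=\rho=1$ we obtain the walled Brauer algebra with parameter $\delta$.

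Suppose $(r,t)=(a+f,b+f)$ with $f\ge0$. Let $U^{r,t}_{a,b}$ be the quotient of $\Hom_\cC((a,b),(r,t))$ by the morphisms which factor through an object of length less than $a+b$. Define $V^{r,t}_{a,b}$ from $\Hom_\cC((r,t),(a,b))$ in the same way. By the basis theorem, $U^{r,t}_{a,b}$ is a free right $\cH_{a,b}$-module of rank
\[
N^{r,t}_f=\binom rf\binom tf f!.
\]
A basis is given by reduced \emph{cup diagrams}, one for each matching with $f$ cups, no caps and mutually non-crossing through strands. Applying $\sigma$ gives a basis of the left $\cH_{a,b}$-module $V^{r,t}_{a,b}$. See \cite[\S5]{Br2}.

A \emph{$\cC$-module} is a covariant linear functor $X$ on $\cC$, so that each $X(r,t)$ is a left $\cB_{r,t}$-module. We use the same notation after extending scalars.

\begin{Defn}
For an $\cH_{a,b}$-module $M$, define $\cC$-modules by
\[
\Delta(M)(r,t)=U^{r,t}_{a,b}\otimes_{\cH_{a,b}}M,\qquad
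\nabla(M)(r,t)=\Hom_{\cH_{a,b}}(V^{r,t}_{a,b},M)
\]
for $(r,t)=(a+f,b+f)$ with $f\geq0$, and by zero at all other $(r,t)$. Define $\Gamma_M:\Delta(M)\to\nabla(M)$ by $\Gamma_M(u\otimes m)(v)=(vu)m$. We write $\Delta_f(M)$ and $\Gamma_{M,f}$ for the values at $(a+f,b+f)$, and call $\Delta_f(M)$ a \emph{standard module}.
\end{Defn}

The functors $\Delta$ and $\nabla$ are exact, and $\Gamma_{M,f}$ is a square matrix. If a $\cC$-module $X$ vanishes at $(a-k,b-k)$ for all $k>0$, then
\begin{equation}\label{univ}
\Hom(\Delta(M),X)=\Hom_{\cH_{a,b}}(M,X(a,b)),\qquad
\Hom(X,\nabla(M))=\Hom_{\cH_{a,b}}(X(a,b),M).
\end{equation}

For a partition $\lambda$, let $S^\lambda$ be the Specht module of \cite{Ma} for the generators $-q^{-1}g_i$. Thus $g_i$ acts as $-q^{-1}$ if $\lambda$ has one row, as in \cite{RS1,SS}. If $\lambda$ is $e$-restricted, that is $\lambda_i-\lambda_{i+1}<e$ for all $i$, then $S^\lambda$ has a simple head $D^\lambda$. These are all the simple modules, and they are absolutely simple. For a bipartition $\lambda=(\lambda^{(1)},\lambda^{(2)})$ we take outer tensor products.

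The left cell module $C(f,\lambda)$ of \cite[\S3]{RS1} is $\Delta_f(S^\lambda)$, with the form
\[
\langle u\otimes m,u'\otimes m'\rangle=\langle m,(\sigma(u)u')m'\rangle .
\]
Hence, up to a change of basis, $G_{f,\lambda}$ is the product of $\Gamma_{S^\lambda,f}$ with a diagonal sum of $N^{r,t}_f$ copies of $G_{0,\lambda}$. So, up to a unit,
\begin{equation}\label{factor}
\det G_{f,\lambda}=(\det G_{0,\lambda})^{N^{r,t}_f}\det\Gamma_{S^\lambda,f}.
\end{equation}
For $e$-restricted $\lambda$ it also follows that $\rank G_{f,\lambda}=\rank\Gamma_{D^\lambda,f}$. Thus equality holds in \eqref{ineq} if and only if $\Gamma_{D^\lambda,f}$ is invertible.

\begin{Lemma}\label{head}
Let $M$ be a finite dimensional $\cH_{a,b}$-module over $\kappa$.
\begin{enumerate}
\item If $\Gamma_{M,f}$ is singular, then so is $\Gamma_{M,f+1}$.
\item Suppose that $M$ is simple, and that $a+b>0$ or $\delta\ne0$. Then $\Gamma_{M,f}\neq0$, and $\Delta_f(M)$ is simple if and only if $\Gamma_{M,f}$ is invertible.
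\end{enumerate}
\end{Lemma}

\begin{proof}
The identity of $(r,t)$ factors through $(r+1,t+1)$ by a curl if $r+t>0$, and by a circle if $\delta\neq0$. The kernel of $\Gamma_M$ is a $\cC$-submodule, and it is zero at $(a,b)$. This gives (a). In (b), the identity of $(a,b)$ factors through $(a+f,b+f)$, so $\Gamma_{M,f}\ne0$. If $y\in\Delta_f(M)$ is not in the kernel, then $0\neq vy\in M$ for some morphism $v$. As $M$ is simple, the elements $uvy$ span $\Delta_f(M)$. So the kernel is the unique maximal submodule.
\end{proof}

The node $p=(i,j)$ has content $c(p)=j-i$, and its residue is the class of $c(p)$ in $I$. We need the following central element.

\begin{Lemma}[{\cite[\S2 and Lemma~6.3]{RS1}, see also \cite[\S2]{SS}}]\label{central}
For $r,t\geq 0$, the algebra $\cB_{r,t}$ has a central element
\[
c_{r,t}=\sum_{i=1}^r\sum_{j=1}^t u_{ij}v_{ij}+c'_{r,t},\qquad c'_{r,t}=\rho^{-1}Z+\rho Z^*,
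\]
with the following properties. The $u_{ij}$ form a basis of $U^{r,t}_{r-1,t-1}$, and the $v_{ij}$ form a basis of $V^{r,t}_{r-1,t-1}$. The elements $Z\in\cH_r$ and $Z^*\in\cH_t$ are central and defined over $\Z[q^{\pm1}]$. They act on $S^\mu$ by $\sum_{p\in\mu}q^{c(p)}[c(p)]$ and $\sum_{p\in\mu}q^{-c(p)}[c(p)]$, respectively. The element $c_{r,t}$ acts on $C(f,\lambda)$ as $f\delta+\gamma(\lambda)$, where
\[
\gamma(\lambda)=\sum_{p\in\lambda^{(1)}}\rho^{-1}q^{c(p)}[c(p)]+\sum_{p\in\lambda^{(2)}}\rho q^{-c(p)}[c(p)].
\]
\end{Lemma}

Here $u_{ij}v_{ij}$ is the element $\overline E_{i,j}$ of \cite{SS}, cut at its middle. The lemma is proved over $R'$ in \cite{RS1}, and it holds over $R$ because all its terms are defined there. A direct computation gives
\begin{equation}\label{identity}
\delta-\rho^{-1}q^{i}[i]-\rho q^{-j}[j]=q^{i-j}[\delta-i-j]\qquad(i,j\in\Z).
\end{equation}

For a $\cC$-module $X$ put $\sR X=X(-\otimes\downarrow)$, so that $\sR X(r,t)=X(r,t+1)$. For an $\cH_{a,b}$-module $M$, let $\Res M$ be its restriction to $\cH_{a,b-1}$, which is zero if $b=0$. Let $\Ind M$ be the module induced to $\cH_{a+1,b}$.

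\begin{Lemma}\label{branch}
Let $M$ be an $\cH_{a,b}$-module which is free of finite rank over the ground ring. There are exact sequences of $\cC$-modules
\begin{gather*}
0\to\Delta(\Res M)\xrightarrow{\ \alpha\ }\sR\Delta(M)\xrightarrow{\ \pi\ }\Delta(\Ind M)\to0,\\
0\to\nabla(\Ind M)\to\sR\nabla(M)\xrightarrow{\ \beta\ }\nabla(\Res M)\to0,
\end{gather*}
with $\beta\circ\sR\Gamma_M\circ\alpha=\Gamma_{\Res M}$.
\end{Lemma}

\begin{proof}
See section~\ref{app1}.
\end{proof}

\section{Rim hook operators}

Let $\cK=\bigoplus_{a\ge0}\cK_a$, where $\cK_a$ is the Grothendieck group of $\cH_a$ over $\kappa$. The Grothendieck group of $\cH_{a,b}$ is then $\cK_a\otimes\cK_b$. For $i\in I$, let $\se_i$ and $\sff_i$ be the operators on $\cK$ given by $i$-restriction and $i$-induction. Their sums over $i$ are restriction and induction.

Read the addable and removable $i$-nodes of a partition from top to bottom. Repeatedly cancel a removable node which is immediately followed by an addable node. The surviving removable nodes are \emph{normal}, and the surviving addable nodes are \emph{conormal}. We use the following standard facts; see \cite{Ma,Br1,Gr,Ar}, and \cite{Kl} for the symmetric groups.

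\begin{Lemma}\label{hecke}
\begin{enumerate}
\item The classes $[S^\lambda]$ span $\cK$. The class $\se_i[S^\lambda]$ is the sum of the $[S^\mu]$ with $\mu$ obtained by removing an $i$-node from $\lambda$. The same holds for $\sff_i$ and adding an $i$-node.
\item If $a>0$, then no nonzero element of $\cK_a$ is killed by all $\se_i$.
\item Let $\lambda$ be $e$-restricted. Then $\sff_i[D^\lambda]=0$ if and only if $\lambda$ has no conormal $i$-node. If $\lambda$ has $m$ normal $i$-nodes and $\mu$ is obtained by removing all of them, then $\se_i^m[D^\lambda]=m!\,[D^\mu]$ and $\se_i^{m+1}[D^\lambda]=0$.
\end{enumerate}
\end{Lemma}

Let $\cF$ be the free abelian group on all partitions. It maps onto $\cK$ by $\lambda\mapsto[S^\lambda]$. Represent $\lambda$ by beads at the integers $\lambda_i-i+1$ for $i\ge1$. For $x\ne y$, let $\mathsf E_{y,x}$ move a bead from $x$ to an empty position $y$, with the sign $(-1)^l$, where $l$ is the number of beads strictly between $x$ and $y$. It acts as zero if the move is impossible. If $y>x$, the move adds a rim hook of leg length $l$ with contents $x,\dots,y-1$. These operators are the matrix units of $\mathfrak{gl}_\infty$ acting on the semi-infinite wedge. For $x\in I$ and $k\neq0$ put
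\[
\sh_{x,k}=\sum_{x'\equiv x}\mathsf E_{x'+k,x'}.
\]
Then $\sh_{i,1}$ and $\sh_{i+1,-1}$ lift $\sff_i$ and $\se_i$, and we denote them by the same letters. The relations of the matrix units give
\begin{equation}\label{comm}
[\sh_{y,l},\sh_{x,k}]=\one_{y\equiv x+k}\,\sh_{x,k+l}-\one_{x\equiv y+l}\,\sh_{y,k+l}\qquad(k+l\ne0).
\end{equation}
If $e$ is finite, we also have
\begin{equation}\label{heis}
[\sh_{y,-e},\sh_{x,e}]=\one_{x\equiv y}.
\end{equation}
Indeed, for $x\equiv y$ the commutator is the telescoping sum of $\mathsf n_{x'}-\mathsf n_{x'+e}$ over $x'\equiv x$, where $\mathsf n_{x'}$ is the number of beads at $x'$.

By \eqref{comm}, if $0<k<e$, then $\sh_{x,k}$ is an iterated commutator of $\sff_x,\dots,\sff_{x+k-1}$. Similarly $\sh_{x,-k}$ is an iterated commutator of the $\se_i$. For finite $e$, the differences $\sh_{x,\pm e}-\sh_{x+1,\pm e}$ are such commutators too, with each residue occurring once.

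\begin{Lemma}\label{descend}
Each $\sh_{x,k}$ with $k>0$ induces an operator on $\cK$. If $e$ is finite, then $\sum_{x\in I}\sh_{x,e}$ induces zero.
\end{Lemma}

\begin{proof}
Let $\mathcal N$ be the kernel of $\cF\to\cK$, and let $v\in\mathcal N$ be homogeneous. We show $\sh_{x,k}v\in\mathcal N$ by induction on $k$ and then on the degree of $v$. The case $k=1$ is Lemma~\ref{hecke}(a). For $k>1$, the element $\se_j\sh_{x,k}v=\sh_{x,k}\se_jv+[\se_j,\sh_{x,k}]v$ lies in $\mathcal N$ for all $j$, by \eqref{comm} and induction. Now apply Lemma~\ref{hecke}(b). By \eqref{comm}, $\sum_x\sh_{x,e}$ commutes with all $\se_j$. So it maps $\cF$ into $\mathcal N$, by the same induction on the degree.
\end{proof}

In the rest of this section the parameters are integral. For $k\ge1$ define an operator on $\cK\otimes\cK$ by
\[
\Omega_k=\sum_{x\in I}\sh_{x,k}\otimes\sh_{n-x-k+1,k}.
\]

\begin{Defn}
An \emph{addable pair of length $k$} for a bipartition $\lambda$ is a pair $\xi=(\xi^{(1)},\xi^{(2)})$ of rim hooks with $k$ nodes each, such that $\xi^{(i)}$ can be added to $\lambda^{(i)}$. Write $|\xi|=k$. Let $m(\xi)$ be the least content in $\xi^{(1)}$ plus the greatest content in $\xi^{(2)}$. Let $\epsilon(\xi)$ be $-1$ raised to the sum of the two leg lengths.
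\end{Defn}

With this notation,
\begin{equation}\label{omspecht}
\Omega_k[S^\lambda]=\sum_{|\xi|=k,\ m(\xi)\equiv n}\epsilon(\xi)[S^{\lambda\cup\xi}].
\end{equation}

\begin{Lemma}\label{omrec}
For $k\ge2$ and $j\in I$ we have $[1\otimes\se_j,\Omega_k]+[\sff_{n-j}\otimes1,\Omega_{k-1}]=0$.
\end{Lemma}

\begin{proof}
Put $i=n-j$. By \eqref{comm},
\begin{align*}
[1\otimes\se_j,\Omega_k]&=\sh_{i,k}\otimes\sh_{j-k+1,k-1}-\sh_{i-k+1,k}\otimes\sh_{j+1,k-1},\\
[\sff_i\otimes1,\Omega_{k-1}]&=\sh_{i-k+1,k}\otimes\sh_{j+1,k-1}-\sh_{i,k}\otimes\sh_{j-k+1,k-1}.\qedhere
\end{align*}
\end{proof}

\begin{Lemma}\label{imag}
If $e$ is finite, then $\Omega_e(v\otimes v')\neq0$ for all nonzero $v,v'\in\cK$.
\end{Lemma}

\begin{proof}
Let $(c_x)_{x\in I}$ be a nonzero rational vector with sum zero. The operators $y=\sum c_x\sh_{x,e}$ and $y^*=\sum c_x\sh_{x,-e}$ act on $\Q\otimes\cK$, and $[y^*,y]=\sum c_x^2\ne0$ by \eqref{heis}. Suppose $yv=0$, and take $m\geq1$ minimal with $(y^*)^mv=0$. Then
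\[
0=(y^*)^myv=m\Big(\sum c_x^2\Big)(y^*)^{m-1}v,
\]
a contradiction. By Lemma~\ref{descend}, it follows that the only linear relation among the vectors $\sh_{x,e}v$ is that their sum is zero. The same holds for $v'$. Hence
\[
\Omega_e(v\otimes v')=\sum_{x\neq0}(\sh_{x,e}-\sh_{0,e})v\otimes\sh_{n+1-x,e}v'.
\]
The left factors are nonzero, and the right factors are linearly independent.
\end{proof}

\section{Gram determinants}

We first deform the parameters. Let $\cO=\kappa[[\hbar]]$, with field of fractions $\mathbb K$, and keep $q$ fixed. If $q^2\ne1$, replace $\rho$ by $\tilde\rho=\rho(1+\hbar)$ and $\delta$ by $\tilde\delta=(\tilde\rho-\tilde\rho^{-1})/(q-q^{-1})$. If $q^2=1$, put $\tilde\rho=\rho$ and $\tilde\delta=\delta+\hbar$. Then $[\tilde\delta-m]\neq0$ for all $m$. In the integral case, $[\tilde\delta-m]$ is a unit unless $m\equiv n$. For all $m\equiv n$ it has the same valuation $\nu>0$, and $\nu=1$ if the characteristic is not $2$.

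Let $M$ be a finite dimensional $\cH_{a,b}$-module over $\kappa$. Put $M_\cO=M\otimes_\kappa\cO$, and let $\tilde\Gamma_M$ be the map $\Gamma_{M_\cO}$ for the deformed parameters. Its reduction modulo $\hbar$ is $\Gamma_M$.

\begin{Lemma}\label{degone}
\begin{enumerate}
\item If the parameters are not integral, then $\Gamma_{M,1}$ is invertible.
\item If they are integral, then $\tilde\Gamma_{M,1}$ is injective, and its cokernel has class $\nu\,\Omega_1[M]$ in $\cK_{a+1}\otimes\cK_{b+1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By exactness we may assume $M=D^\lambda$. Put $(r,t)=(a+1,b+1)$. We work over $\cO$; the argument over $\kappa$ is the same. In the notation of Lemma~\ref{central}, define
\[
\Psi:\nabla(M_\cO)(r,t)\to\Delta(M_\cO)(r,t),\qquad \phi\mapsto\sum_{i,j}u_{ij}\otimes\phi(v_{ij}).
\]
This map is bijective, and $\Psi\tilde\Gamma_{M,1}$ is the action of $\sum u_{ij}v_{ij}=c_{r,t}-c'_{r,t}$.

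As an $\cH_{r,t}$-module, $\Delta_1(M_\cO)$ is induced from $M_\cO$, by the cup diagram basis. So it is filtered by modules $D\otimes\cO$, where $D$ runs over the composition factors of the classes $(\sff_i\otimes\sff_j)[M]$ for $i,j\in I$. By Lemma~\ref{central} and \eqref{identity}, $c_{r,t}-c'_{r,t}$ acts on such a factor by a unit times $[\tilde\delta-i-j]$. The same computation over $\kappa$ proves (a). Over $\cO$ it shows that $\tilde\Gamma_{M,1}$ is invertible over $\mathbb K$. Since $\tilde\Gamma_{M,1}$ and $\Psi\tilde\Gamma_{M,1}$ are $\cH_{r,t}$-linear, so is $\Psi$. The two maps therefore have isomorphic cokernels, of class $\nu\sum_i(\sff_i\otimes\sff_{n-i})[M]$.
\end{proof}

The next result is known in the form of a Morita equivalence \cite{RS2}. We need its proof.

\begin{Prop}\label{generic}
If the parameters are not integral, then $\Gamma_M$ is an isomorphism for all $M$.
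\end{Prop}

\begin{proof}
We use induction on $b$, so that $\Gamma_{\Res M}$ is an isomorphism. Put $P=\ker(\beta\circ\sR\Gamma_M)$. By Lemma~\ref{branch}, $\sR\Delta(M)=\im\alpha\oplus P$. So $\pi$ identifies $P$ with $\Delta(\Ind M)$, and $\sR\Gamma_M$ restricts to a map
\[
\Sigma:\Delta(\Ind M)\to\nabla(\Ind M).
\]
Moreover, $\Gamma_M$ is invertible at $(r,t+1)$ if and only if $\Sigma$ is invertible at $(r,t)$. By \eqref{univ},
\begin{equation}\label{schur}
\Sigma=\Gamma_{\Ind M}\circ\Delta(T)\quad\text{for some }T\in\End_{\cH_{a+1,b}}(\Ind M).
\end{equation}
At $(a+1,b)$ we have $\Sigma=T$, so $T$ is invertible by Lemma~\ref{degone}(a). Hence $\Gamma_{M,f}$ is invertible if and only if $\Gamma_{\Ind M,f-1}$ is. The result follows by induction on $f$, for fixed $b$ and all $a$ and $M$.
\end{proof}

Applied to $\mathbb K$, this shows that $\tilde\Gamma_M$ is injective and that each $\coker\tilde\Gamma_{M,f}$ has finite length. We regard $\Delta_f$ as a map $\cK_a\otimes\cK_b\to\cK_{a+f}\otimes\cK_{b+f}$, by restricting standard modules to the Hecke algebra.

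\begin{Theorem}\label{sum}
Suppose that $[\delta-n]=0$ in $\kappa$. For every finite dimensional $\cH_{a,b}$-module $M$ and every $f\geq0$,
\[
[\coker\tilde\Gamma_{M,f}]=\nu\sum_{k=1}^f\Delta_{f-k}\big(\Omega_k[M]\big)\qquad\text{in }\cK_{a+f}\otimes\cK_{b+f}.
\]
\end{Theorem}

\begin{proof}
Let $\widehat\cK=\prod_{r,t}\cK_r\otimes\cK_t$. If $X$ is a $\cC$-module over $\cO$ whose values have finite length, let $\ch X\in\widehat\cK$ have components $[X(r,t)]$. The assignment $[M]\mapsto\ch\Delta(M)$ extends to an endomorphism $\bD$ of $\widehat\cK$. It is unitriangular, and hence bijective. Write
\[
\cJ[M]=\bD^{-1}\ch\coker\tilde\Gamma_M=\sum_{k\ge1}\cJ_k[M],\qquad \cJ_k[M]\in\cK_{a+k}\otimes\cK_{b+k}.
\]
This is additive in $M$ by the snake lemma. We must prove $\cJ_k=\nu\Omega_k$. The case $k=1$ is Lemma~\ref{degone}(b).

\emph{Step 1: $\cJ$ commutes with branching, up to a term of lowest degree.}
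Let $L,L'$ be $\cH_{r,t}$-lattices over $\cO$, and let $\phi:L\otimes\mathbb K\to L'\otimes\mathbb K$ be an isomorphism of modules. For large $d$ put
\[
\chi(\phi)=[\coker(\hbar^d\phi:L\to L')]-d\,[L/\hbar L].
\]
This does not depend on $d$. It is additive for short exact sequences, and also for composition because $[L/\hbar L]=[L'/\hbar L']$. For maps of $\cC$-modules we apply $\chi$ at each object.

Take $L=\sR\Delta(M_\cO)$ and $P=\ker(\beta\circ\sR\tilde\Gamma_M)$. Then $\sR\tilde\Gamma_M$ induces maps
\[
\Gamma':P\to\nabla(\Ind M_\cO),\qquad\Gamma'':L/P\to\nabla(\Res M_\cO).
\]
Let $\bar\alpha$ be the composite of $\alpha$ with $L\to L/P$. Then $\tilde\Gamma_{\Res M}=\Gamma''\bar\alpha$ and $\Gamma'=\Sigma\circ\pi|_P$, where $\Sigma$ is as in \eqref{schur} over $\mathbb K$. The injective maps $\bar\alpha$ and $\pi|_P$ have the same cokernel $L/(P+\im\alpha)$. Therefore
\[
\chi(\sR\tilde\Gamma_M)=\chi(\Gamma')+\chi(\Gamma'')=\chi(\tilde\Gamma_{\Res M})+\chi(\tilde\Gamma_{\Ind M})+\bD\chi(T).
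\]
Put $\mathsf A=\sum_j\mathsf A_j$, where $\mathsf A_j=1\otimes\se_j+\sff_{n-j}\otimes1$. By Lemma~\ref{branch}, $\bD^{-1}\ch\sR X=\mathsf A\bD^{-1}\ch X$. Applying $\bD^{-1}$ to the last display gives
\begin{equation}\label{step1}
\mathsf A\cJ[M]-\cJ\mathsf A[M]=\chi(T)\in\cK_{a+1}\otimes\cK_b.
\end{equation}

\emph{Step 2: separating the residues.}
Define the \emph{type} of a simple $\cH_{a,b}$-module to be the scalar by which $c'_{a,b}-b\delta$ acts on it. This grades $\cK\otimes\cK$ by the additive group of $\kappa$. Put $\theta_i=\rho^{-1}q^i[i]$. These scalars are distinct for distinct $i\in I$. By \eqref{identity}, $\rho q^{-j}[j]-\delta=-\theta_{n-j}$. So $\mathsf A_j$ raises types by $\theta_{n-j}$.

We claim that $\cJ$ preserves types. Say that a $\cC$-module $X$ with values of finite length has type $\zeta$ if $c_{r,t}-t\tilde\delta-\zeta$ is nilpotent on every $X(r,t)$. If $M$ is simple of type $\zeta$, then $\Delta(M)$ has type $\zeta$ by Lemma~\ref{central}. So does $\coker\tilde\Gamma_M$, since $\tilde\Gamma_M$ is an isomorphism over $\mathbb K$.

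Now let $X\neq0$ have type $\zeta$ and be supported on objects with $r-t=a-b$. Let $Y$ be its value at the shortest object where it is nonzero. All caps kill $Y$, so $[Y]$ has type $\zeta$. By \eqref{univ} there is a map $\Delta(Y)\to X$. Its kernel and cokernel have type $\zeta$ and are supported on longer objects. Repeating the argument with these two modules shows that every component of $\bD^{-1}\ch X$ has type $\zeta$. This proves the claim.

Let $M$ be simple of type $\zeta$, and let $k\ge2$. In \eqref{step1}, take the part of type $\zeta+\theta_{n-j}$ of the component in $\cK_{a+k}\otimes\cK_{b+k-1}$. We obtain
\begin{equation}\label{step2}
[1\otimes\se_j,\cJ_k]+[\sff_{n-j}\otimes1,\cJ_{k-1}]=0.
\end{equation}

\emph{Step 3: uniqueness.}
Suppose $\cJ_{k-1}=\nu\Omega_{k-1}$. By \eqref{step2} and Lemma~\ref{omrec}, the difference $\cJ_k-\nu\Omega_k$ commutes with every $1\otimes\se_j$. If it vanishes on $\cK\otimes\cK_{b-1}$, or if $b=0$, then its image on $\cK\otimes\cK_b$ is killed by all $1\otimes\se_j$. This image lies in $\cK\otimes\cK_{b+k}$, so it is zero by Lemma~\ref{hecke}(b). Induction on $b$ and $k$ finishes the proof.
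\end{proof}

\begin{Cor}\label{crit}
For integral parameters, $\Gamma_{M,f}$ is invertible if and only if $\Omega_k[M]=0$ for $1\le k\le f$.
\end{Cor}

\begin{proof}
The map $\Gamma_{M,f}$ is invertible if and only if $\coker\tilde\Gamma_{M,f}=0$. So the condition is sufficient. Conversely, let $k\le f$ be minimal with $\Omega_k[M]\ne0$. Then $[\coker\tilde\Gamma_{M,k}]=\nu\Omega_k[M]\neq0$, and $\Gamma_{M,f}$ is singular by Lemma~\ref{head}(a).
\end{proof}

For Specht modules we obtain a closed form of the determinants computed recursively in \cite[\S4]{SS}.

\begin{Cor}\label{det}
Let $\lambda$ be a bipartition of $(r-f,t-f)$.
\begin{enumerate}
\item Up to a unit of $R'$,
\[
\det G_{f,\lambda}=(\det G_{0,\lambda})^{N^{r,t}_f}\prod_{\xi}[\delta-m(\xi)]^{\epsilon(\xi)\dim C(f-|\xi|,\lambda\cup\xi)},
\]
where $\xi$ runs over the addable pairs for $\lambda$ with $|\xi|\le f$.
\item Over $\kappa$, the map $\Gamma_{S^\lambda,f}$ is invertible if and only if $[\delta-m(\xi)]\neq0$ for all these $\xi$.
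\end{enumerate}
\end{Cor}

\begin{proof}
Let $a_m$ be the total exponent of $[\delta-m]$ in (a). Work first over an algebraic closure of $\Q(q)$, where $e=\infty$ and $\cK=\cF$. By Theorem~\ref{sum} and \eqref{omspecht}, the Laurent polynomial $\det\Gamma_{S^\lambda,f}$ in $\rho$ vanishes to order $a_m$ at $\rho=\pm q^m$. By Proposition~\ref{generic} it has no other zeros. In particular $a_m\ge0$. Distinct pairs give distinct bipartitions, so Corollary~\ref{crit} shows that $a_m>0$ if and only if $m=m(\xi)$ for some $\xi$ with $|\xi|\le f$.

Thus $\det\Gamma_{S^\lambda,f}=c\rho^j\prod_m(\rho^2-q^{2m})^{a_m}$ with $c\in\Z[q^{\pm1},(q-q^{-1})^{-1}]$. Suppose $c$ lay in a maximal ideal. Then the determinant would vanish over the residue field with $\rho$ adjoined as an indeterminate, contrary to Proposition~\ref{generic}. So $c$ is a unit, and (a) follows from \eqref{factor}.

For (b), we may assume that the parameters are integral. By Theorem~\ref{sum}, $\coker\tilde\Gamma_{S^\lambda,f}$ has dimension $\nu\sum_{m\equiv n}a_m$. This is zero if and only if each of these $a_m$ is zero.
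\end{proof}

\begin{example}
For $\lambda=((1),(1))$ and $f=1$, the four addable pairs give $\delta^2[\delta-2][\delta+2]$, in agreement with \cite[\S4]{SS}. For $\lambda=(\emptyset,\emptyset)$ and $f=2$, the pair of length one gives $\delta^4$, and the four pairs of length two give $[\delta-1][\delta+1]\delta^{-2}$.
\end{example}

\section{Simple standard modules and simple cell modules}

The aim of this section is to express the condition of Corollary~\ref{crit} for $M=D^\lambda$ in terms of $\lambda$.

\begin{Defn}
Let $\mu$ be an $e$-restricted partition. The empty sequence is \emph{admissible} for $\mu$. A sequence of residues $(i_1,\dots,i_l)$ is \emph{admissible} for $\mu$ if
\begin{enumerate}
\item $\mu$ has no conormal $i_1$-node, and
\item $(i_2,\dots,i_l)$ is admissible for the partition obtained by removing all normal $i_1$-nodes from $\mu$.
\end{enumerate}
\end{Defn}

Suppose $f<e$. Let $s_1,\dots,s_f$ be the simple reflections of $\mathfrak S_{f+1}$, and let $w_0$ be its longest element. Let $\alpha_1,\dots,\alpha_f$ be the simple roots and $\Phi^+$ the set of positive roots. We identify the root $\alpha_{x+1}+\dots+\alpha_y$ with the pair $(x,y)$, where $0\le x<y\le f$. Put $\Inv(w)=\Phi^+\cap w(-\Phi^+)$, so that $\Inv(ww_0)=\Phi^+\setminus\Inv(w)$.

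A \emph{window} is a map $\iota:\{1,\dots,f\}\to I$ of the form $i\mapsto u+i$ or $i\mapsto u-i$. Since $f<e$, the operators $\se_{\iota(i)}$ and $\sff_{\iota(i)}$ define an integrable action of $\mathfrak{sl}_{f+1}$ on $\Q\otimes\cK$. For $\alpha\in\Phi^+$, let $\sff^\iota_\alpha$ be a root vector of weight $-\alpha$ for this action. For a vector $v$ put
\[
A_\iota(v)=\{\alpha\in\Phi^+\mid \sff^\iota_\alpha v=0\}.
\]
This set is \emph{transitive}: if it contains $(x,y)$ and $(y,z)$, then it contains $(x,z)$, by taking a commutator.

We call $w\in\mathfrak S_{f+1}$ \emph{$\iota$-admissible} for $\mu$ if it has a reduced expression $s_{i_1}\cdots s_{i_l}$ such that $(\iota(i_1),\dots,\iota(i_l))$ is admissible for $\mu$.

\begin{Lemma}\label{adm}
Let $w=s_{i_1}\cdots s_{i_l}$ be any reduced expression. Then $(\iota(i_1),\dots,\iota(i_l))$ is admissible for $\mu$ if and only if $\Inv(w)\subseteq A_\iota([D^\mu])$.
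\end{Lemma}

\begin{proof}
We use induction on $l$. Put $i=i_1$ and $v=[D^\mu]$. We have $\Inv(w)=\{\alpha_i\}\sqcup s_i\Inv(s_iw)$. By Lemma~\ref{hecke}(c), $\alpha_i\in A_\iota(v)$ if and only if $\mu$ has no conormal $\iota(i)$-node. Suppose this holds, and let $\mu^-$ be obtained by removing the $m$ normal $\iota(i)$-nodes.

The weight vector $v$ is then a lowest weight vector in a simple $\mathfrak{sl}_2$-module of dimension $m+1$. So the automorphism $\dot s_i=\exp(\se_{\iota(i)})\exp(-\sff_{\iota(i)})\exp(\se_{\iota(i)})$ satisfies
\[
\dot s_iv=\pm\se_{\iota(i)}^mv/m!=\pm[D^{\mu^-}].
\]
For $\alpha\in\Phi^+\setminus\{\alpha_i\}$, conjugation by $\dot s_i$ takes $\sff^\iota_{s_i\alpha}$ to a nonzero multiple of $\sff^\iota_\alpha$. Hence $s_i\alpha\in A_\iota(v)$ if and only if $\alpha\in A_\iota([D^{\mu^-}])$. Now apply the induction hypothesis to $s_iw$ and $\mu^-$.
\end{proof}

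The crystal graph thus detects the inversion sets contained in $A_\iota([D^\mu])$. The next lemma shows that this is all the information we need.

\begin{Lemma}\label{order}
Let $A,A'\subseteq\Phi^+$ be transitive. Then $A\cup A'=\Phi^+$ if and only if there is $w\in\mathfrak S_{f+1}$ with $\Inv(w)\subseteq A$ and $\Inv(ww_0)\subseteq A'$.
\end{Lemma}

\begin{proof}
See section~\ref{app2}.
\end{proof}

\begin{Theorem}\label{main}
Let $\kappa$ be any field, and let $\lambda$ be an $e$-restricted bipartition of $(r-f,t-f)$. If the parameters are not integral, then equality holds in \eqref{ineq} and $\Delta_f(D^\lambda)$ is simple. If $[\delta-n]=0$, then the following are equivalent.
\begin{enumerate}
\item $\rank G_{f,\lambda}=\binom rf\binom tf f!\,\rank G_{0,\lambda}$.
\item We have $f<e$, and for every $u\in I$ there is $w\in\mathfrak S_{f+1}$ such that $w$ is admissible for $\lambda^{(1)}$ in the window $i\mapsto u+i$, and $ww_0$ is admissible for $\lambda^{(2)}$ in the window $i\mapsto n-u-i$.
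\item There is no sequence of residues $(i_1,\dots,i_k)$ with $1\le k\le f$ which has a rearrangement $(j_1,\dots,j_k)$ such that
\[
\sff_{i_1}\cdots\sff_{i_k}[D^{\lambda^{(1)}}]\ne0\quad\text{and}\quad
\sff_{n-j_1}\cdots\sff_{n-j_k}[D^{\lambda^{(2)}}]\ne0.
\]
\end{enumerate}
Unless $\delta=0$ and $r=t=f>0$, these conditions hold if and only if the $\cB_{r,t}(\rho,q)$-module $\Delta_f(D^\lambda)$ is simple.
\end{Theorem}

\begin{proof}
Condition (a) says that $\Gamma_{D^\lambda,f}$ is invertible. So the first and last assertions follow from Proposition~\ref{generic} and Lemma~\ref{head}(b). Here $\delta=[\delta-0]$ is nonzero if the parameters are not integral.

Suppose $[\delta-n]=0$. Put $v=[D^{\lambda^{(1)}}]$ and $v'=[D^{\lambda^{(2)}}]$. By Corollary~\ref{crit}, (a) is equivalent to
\begin{equation}\label{van}
\Omega_k(v\otimes v')=0\qquad\text{for }1\le k\le f.
\end{equation}

\emph{\eqref{van} implies} (b). By Lemma~\ref{imag}, $f<e$. For $k<e$, the summands $\sh_{x,k}v\otimes\sh_{n-x-k+1,k}v'$ of $\Omega_k(v\otimes v')$ lie in different blocks. Indeed, distinct intervals of length $k$ in $I$ are distinct sets of residues. So each summand is zero, that is,
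\begin{equation}\label{each}
\sh_{x,k}v=0\quad\text{or}\quad\sh_{n-x-k+1,k}v'=0\qquad(x\in I,\ 1\le k\le f).
\end{equation}
Fix $u$, and let $\iota$ and $\iota'$ be the two windows in (b). For the root $\alpha=(x,y)$ we may take
\[
\sff^\iota_\alpha=\sh_{u+x+1,\,y-x},\qquad\sff^{\iota'}_\alpha=\sh_{n-u-y,\,y-x}.
\]
Thus \eqref{each} gives $A_\iota(v)\cup A_{\iota'}(v')=\Phi^+$. Now (b) follows from Lemmas~\ref{order} and \ref{adm}.

(b) \emph{implies} (c). Suppose that there are sequences as in (c). Since $k\le f<e$, the residues in them form a proper subset of $I$. Let $J$ be a maximal interval in this subset. The $\sff_i$ with $i\in J$ commute with the remaining operators in the first product. So we may let them act first and discard the others. The same applies to the second product. We may therefore assume that all the $i_s$ lie in $\{u+1,\dots,u+f\}$ for some $u$.

Let $\eta\neq0$ be the corresponding sum of simple roots, and take $w$ as in (b). By Lemma~\ref{adm}, the root vectors for $\Inv(w)$ kill $v$. Choose a Poincar\'e--Birkhoff--Witt basis in which they act first. Since some monomial of weight $-\eta$ does not kill $v$, we see that $\eta$ is a sum of roots in $\Phi^+\setminus\Inv(w)$. The same argument for $v'$ shows that $\eta$ is a sum of roots in $\Inv(w)$. Then $w^{-1}\eta$ is both a sum of positive roots and a sum of negative roots, which is impossible.

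(c) \emph{implies \eqref{van}.} Otherwise, let $k\le f$ be minimal with $\Omega_k(v\otimes v')\neq0$. Then $k\le e$ by Lemma~\ref{imag}. For some $x$, both $\sh_{x,k}v$ and $\sh_{n-x-k+1,k}v'$ are nonzero. On $\Q\otimes\cK$, the operator $\sh_{x,k}$ is a linear combination of products of $\sff_x,\dots,\sff_{x+k-1}$, each taken once. For $k<e$ this was noted in section~3. For $k=e$ it holds because $e\,\sh_{x,e}=\sum_{y}(\sh_{x,e}-\sh_{y,e})$ by Lemma~\ref{descend}. The same statement for $\sh_{n-x-k+1,k}$ now gives sequences which contradict (c).
\end{proof}

\begin{remark}
Condition (b) depends only on $e$, $n$, $f$ and $\lambda$, and it can be tested without searching through $\mathfrak S_{f+1}$. The inversion set of a join in the weak order is the transitive closure of the union of the inversion sets. By Lemma~\ref{adm}, the $\iota$-admissible elements for $\mu$ therefore form an interval $[1,w_\iota(\mu)]$. One finds $w_\iota(\mu)$ by extending an admissible reduced word, in any way, for as long as possible. This takes at most $f(f+1)/2$ steps. The requirement for $u$ in (b) becomes
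\[
\Inv\big(w_\iota(\lambda^{(1)})\big)\cup\Inv\big(w_{\iota'}(\lambda^{(2)})\big)=\Phi^+.
\]
\end{remark}

\begin{example}
Let $e=3$, $n=1$ and $\lambda=((2,1),\emptyset)$. Then $G_{0,\lambda}$ has size $2$ and rank $1$, so every $G_{f,\lambda}$ is degenerate. The addable $1$-node $(3,1)$ makes $\Gamma_{S^\lambda,1}$ singular as well. However, this node is cancelled by the removable node $(1,2)$, so it is not conormal. Hence (b) holds for $f=1$, and $\Delta_1(D^\lambda)$ is a simple $\cB_{4,1}$-module of dimension $4$. For $f=2$ and $u=0$ we find $w_\iota(\lambda^{(1)})=s_1$ and $w_{\iota'}(\lambda^{(2)})=s_2$. Their inversion sets miss $\alpha_1+\alpha_2$. So $\Delta_f(D^\lambda)$ is not simple for any $f\ge2$.
\end{example}

\begin{example}
The bound $f<e$ is attained for every finite $e$ and every $n$. Draw the abacus with rows $n+1+je,\dots,n+e+je$ for $j\in\Z$. Let $\lambda^{(2)}$ be an $e$-core whose runners carry strictly decreasing numbers of beads from left to right, counted from a common row. Adding a rim hook of length less than $e$ which contains an $n$-node would move a bead to the next row and to a runner further left. That position is occupied, so there is no such hook.

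Let $\lambda^{(1)}$ be any $e$-restricted partition all of whose conormal nodes have residue $0$, for example $\emptyset$. Let $k<e$. If the residues $x,\dots,x+k-1$ avoid $0$, then $\sh_{x,k}$ kills $[D^{\lambda^{(1)}}]$. If they contain $0$, then $\sh_{n-x-k+1,k}$ kills $[S^{\lambda^{(2)}}]=[D^{\lambda^{(2)}}]$. So \eqref{van} holds with $f=e-1$, and $\Delta_{e-1}(D^\lambda)$ is simple.
\end{example}

We turn to cell modules. The next theorem also settles the case excluded at the end of Theorem~\ref{main}, where $\Delta_f(D^\lambda)=C(f,\lambda)$.

\begin{Theorem}\label{cells}
Let $\kappa$ be any field, and let $\lambda$ be any bipartition of $(r-f,t-f)$.
\begin{enumerate}
\item Suppose that $\delta\ne0$ or $\lambda\neq(\emptyset,\emptyset)$. Then $C(f,\lambda)$ is simple if and only if $S^{\lambda^{(1)}}$ and $S^{\lambda^{(2)}}$ are simple and $[\delta-m(\xi)]\neq0$ for every addable pair $\xi$ of length at most $f$.
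\item Suppose that $\delta=0$ and $\lambda=(\emptyset,\emptyset)$. Then $C(f,\lambda)$ is simple if and only if $f\le\min\{3,e\}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The functor $\Delta_f$ is exact and kills no nonzero module. So $S^\lambda$ is simple whenever $C(f,\lambda)$ is. Part (a) now follows from Lemma~\ref{head}(b) and Corollary~\ref{det}(b).

For (b) we may assume $f\ge1$. Put $\mu=((1),\emptyset)$. By Lemma~\ref{branch}, the restriction of $C(f,\lambda)$ to $\cB_{f,f-1}$ is $Y=C(f-1,\mu)$. If $Y$ is simple, then so is $C(f,\lambda)$.

Conversely, suppose that $C(f,\lambda)$ is simple. Simple modules of a cellular algebra are self-dual, so $Y$ is self-dual. The form on $Y$ is nonzero by Lemma~\ref{head}(b). Hence its head is simple and occurs once as a composition factor \cite{GL}. The socle is isomorphic to the head, so $Y$ is simple.

It remains to apply (a) to $Y$, with $n=0$. The addable pairs for $\mu$ of length $1$ have $m(\xi)=\pm1$. Those of length $2$ have $m(\xi)\in\{\pm1,\pm2\}$, and all four values occur. The pair $((2,2)/(1),(2,1))$ has length $3$ and $m(\xi)=0$. So the least length of a pair with $m(\xi)\equiv0$ is $\min\{3,e\}$. Thus $Y$ is simple if and only if $f-1<\min\{3,e\}$.
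\end{proof}

\begin{remark}
Let $p$ be the characteristic of $\kappa$. Put $v_{e,p}(h)=v_p(h/e)$ if $e$ divides $h$, and $v_{e,p}(h)=-1$ otherwise, where $v_p$ is the $p$-adic valuation and $v_0=0$. Fill the diagram of a partition $\mu$ with the values of $v_{e,p}$ on its hook lengths.

If $e\ne2$, then $S^\mu$ is simple if and only if each node lies in a constant row or in a constant column \cite{Fa,JLM,Ly}. If $e=p=2$, then $S^\mu$ is simple if and only if all rows are constant, or all columns are constant, or $\mu=(2,2)$ \cite{JM2}. So Theorem~\ref{cells} is fully explicit unless $q^2=-1\ne1$. In particular, it classifies the simple cell modules of the walled Brauer algebra in every characteristic. For Specht modules with $q^2=-1$ we refer to \cite{FL}.

By \eqref{factor} and Corollary~\ref{det}(b), $G_{f,\lambda}$ is nondegenerate if and only if $G_{0,\lambda}$ is nondegenerate and $[\delta-m(\xi)]\ne0$ for all addable pairs of length at most $f$. This is the criterion of \cite[\S5]{SS}, with the excluded parameters now given by rim hooks.
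\end{remark}

\section{Appendix}

\subsection{Proof of Lemma~\ref{branch}}\label{app1}
If $b>0$, the value of $\sR\Delta(M)$ at $(a,b-1)$ is $\Res M$, and it vanishes at shorter objects. By \eqref{univ}, the identity of $\Res M$ induces $\alpha$. Explicitly, $\alpha(u\otimes m)=(u\otimes1_\downarrow)\otimes m$. So $\alpha$ takes the cup diagrams bijectively to those cup diagrams whose last endpoint lies on a through strand. Thus $\alpha$ is injective, and its cokernel $Q$ has free values. If $b=0$, put $\alpha=0$. In both cases $Q$ vanishes at objects shorter than $(a+1,b)$.

Let $u_0:(a,b)\to(a+1,b+1)$ be the cup diagram which joins the last $\uparrow$ to the last $\downarrow$, passing over the strands between them. Then $(h\otimes1_\downarrow)u_0=u_0h$ for $h\in\cH_{a,b}\subseteq\cH_{a+1,b}$. So $m\mapsto u_0\otimes m$ induces a map $\Ind M\to Q(a+1,b)$. By \eqref{univ}, this gives a map $\Delta(\Ind M)\to Q$.

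By bending the last endpoint down, every morphism $(a,b)\to(r,t+1)$ can be written as $(\phi\otimes1_\downarrow)u_0$ with $\phi:(a+1,b)\to(r,t)$. Hence our map is surjective. The ranks agree, because
\[
N^{r,t+1}_f-N^{r,t}_f=(a+1)N^{r,t}_{f-1}\qquad(r=a+f).
\]
So it is an isomorphism, and we have the first sequence.

Let $X\mapsto X^\sigma$ be the linear dual twisted by $\sigma$. It commutes with $\sR$ and $\Res$, and also with $\Ind$ \cite{DJ}. Moreover, $\Delta(M^\sigma)^\sigma\cong\nabla(M)$. Dualizing the first sequence for $M^\sigma$ gives the second one, with $\beta$ equal to the identity at $(a,b-1)$. Then $\beta\circ\sR\Gamma_M\circ\alpha$ is the identity at $(a,b-1)$, so it equals $\Gamma_{\Res M}$ by \eqref{univ}. \qed

\subsection{Proof of Lemma~\ref{order}}\label{app2}
The condition is sufficient, since $\Inv(w)\cup\Inv(ww_0)=\Phi^+$. Suppose $A\cup A'=\Phi^+$. Define a directed graph on $\{0,\dots,f\}$ as follows. For $x<y$, draw $x\to y$ if $(x,y)\notin A$, and draw $y\to x$ if $(x,y)\notin A'$. There is no cycle of length two.

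Suppose there is a cycle. Take a shortest one, and let $z$ be its largest vertex, with neighbours $x\to z\to y$. Then $x\neq y$, and we have $(x,z)\in A'\setminus A$ and $(y,z)\in A\setminus A'$. If $x<y$, then $(x,y)\notin A$, since otherwise $(x,z)\in A$. If $y<x$, then $(y,x)\notin A'$, since otherwise $(y,z)\in A'$. In both cases $x\to y$, which gives a shorter cycle. So the graph has no cycles.

Choose a total order on the vertices in which every arrow goes forward. The pairs $x<y$ for which $y$ comes first form the set $\Inv(w)$ for some $w$. By construction, they all lie in $A$, and all other pairs lie in $A'$. \qed

\end{document}
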